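\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\De{\Delta}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\bj{\mathbf j}
\def\diag{\operatorname{diag}}
\def\Mat{\operatorname{Mat}}
\newcommand{\ff}[1]{^{\underline{#1}}}

\title[Matrix valued Hermite polynomials for all parameters]{Matrix valued Hermite polynomials for all parameters, discrete orthogonal polynomials and differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

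\begin{document}

\begin{abstract}
The entries and squared norms of the matrix valued Hermite type polynomials of Ismail, Koelink and Rom\'an are determined in closed form for every size and all values of the parameters. No Pearson equation is assumed. The formula is a special case of a general theorem, with a necessary and sufficient hypothesis, which also covers the Gegenbauer, Laguerre and Charlier type weights with arbitrary constants in the diagonal part. In the Hermite case we determine the algebra of differential operators for generic parameters. We prove that a Pearson equation, or equivalently an additional second order operator, exists precisely on one curve in the parameter space, and we determine the algebra on this curve as well.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The theory of matrix valued orthogonal polynomials goes back to M.G.~Krein, see \cite{DamaPS} for a survey. Among its basic examples are the weights $e^{-x^2}e^{xA}e^{xA^\ast}$ of Dur\'an and Gr\"unbaum \cite{DuraG}, where $A$ is an $N\times N$ weighted shift, so that there are $N-1$ parameters. Ismail, Koelink and Rom\'an \cite{IKR} study these weights in the equivalent form $e^{-x^2}L(x)\De L(x)^\ast$, with $L$ a triangular matrix of Hermite polynomials and $\De$ a positive diagonal matrix. They observe that for the monic orthogonal polynomials $P_n$ each entry of $P_nL$ is a multiple of a Hermite polynomial. In \cite[Thm.~3.13]{IKR} they evaluate the multiples as dual Hahn polynomials, under non-linear conditions on the parameters that produce Pearson equations. After normalization, these conditions leave only one of the $N-1$ parameters free, see Remark \ref{rmk:IKR}.

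For free parameters, Dea\~no, Eijsvoogel and Rom\'an \cite{DeanER} show that the squared norms are diagonal and give a recursive method to compute the polynomials. Bono Parisi \cite{Bono} finds closed formulas for weights $e^{xA}\diag(w_1,\dots,w_N)e^{xA^\ast}$ with a matrix $A$ of square zero, which includes the case $N=2$ of the weights above. Pearson equations also underlie the Gegenbauer, Laguerre and Charlier type families of \cite{KoelRR}, \cite{KoelR}, \cite{EijsMR}, see \cite{Eijs} for an overview.

The first goal of this paper is to remove the conditions from \cite[Thm.~3.13]{IKR}. Labelling rows and columns from $0$, we prove in Theorem \ref{thm:Hermite} that for every $\De=\diag(\de_0,\dots,\de_{N-1})$
\[
\bigl(P_n(x)L(x)\bigr)_{r,j}=\frac{(-1)^{r+j}j!}{2^n}\,\frac{w_m(j)\,p^{(m)}_r(j)}{h^{(m)}_r}\,H_{m-j}(x),
\qquad m=n+r,\quad w_m(j)=\binom mj\frac{2^j}{j!\,\de_j}.
\]
Here $p_r^{(m)}$ is the monic scalar orthogonal polynomial for the weight $w_m$ on at most $N$ points, and $h_r^{(m)}$ is its squared norm. Both are given by finite sums whose length does not depend on $n$. The proof uses only the scalar three-term recurrence. We therefore give it in Section \ref{sec:general} for arbitrary scalar measures, where we find exactly when such a formula holds. This settles the other three families for free parameters too.

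The second goal is to describe the algebra $\cD(W)$ of differential operators having the Hermite type polynomials as eigenfunctions. For $N=2$ its structure was conjectured by Castro and Gr\"unbaum \cite{CastG} and proved by Tirao \cite{Tira}, see also Casper \cite{Casp}, and see \cite{CaspY} for the general theory. In Section \ref{sec:algebra} we give, for every $N$, an explicit subspace of finite codimension in $\cD(W)$. We determine exactly when it is the whole algebra, and show that this happens generically.

In Section \ref{sec:Pearson} we show that a Pearson equation, or an additional second order operator as in Dur\'an \cite{Dura}, exists only on the curve of \cite{IKR}, slightly extended. So the method of \cite{IKR} cannot reach the remaining parameters. We also compute $\cD(W)$ on this curve. For the other non-generic parameters we have a criterion for membership of $\cD(W)$, Proposition \ref{prop:criterion}, but no closed description.

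\section{Preliminaries}\label{sec:prelim}

We put $N=\ell+1\geq2$ and label matrix entries by $0,\dots,\ell$. The standard row vectors are $e_j$, the matrix units are $E_{i,j}$, and $J=\diag(0,1,\dots,\ell)$. We write $m\ff k=m(m-1)\cdots(m-k+1)$ and $I_m=\{0,1,\dots,m\wedge\ell\}$, where $m\wedge\ell=\min(m,\ell)$.

\subsection{Matrix valued orthogonal polynomials}\label{ssec:MVOP}

For a matrix weight $W$ let $\langle P,Q\rangle=\int PWQ^\ast\,dx$, and similarly for a matrix measure. The monic orthogonal polynomials satisfy
\[
\langle P_n,P_k\rangle=\de_{n,k}\cH_n,\qquad xP_n=P_{n+1}+B_nP_n+C_nP_{n-1},\qquad C_n=\cH_n\cH_{n-1}^{-1}.
\]
Differential operators have polynomial coefficients and act from the right, $QX=\sum_iQ^{(i)}F_i$. The algebra $\cD(W)$ consists of those $X$ for which $P_nX=\La(n)P_n$ for all $n$, with matrices $\La(n)$ independent of $x$. We use two results of Gr\"unbaum and Tirao \cite{GrunT}. First, $X\mapsto\La$ is an isomorphism of $\cD(W)$ onto a subalgebra $\cE(W)$ of $\Mat_N(\C[n])$. Second, each $X\in\cD(W)$ has an adjoint in $\cD(W)$, that is,
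\begin{equation}\label{eq:adjoint}
\La(n)\in\cE(W)\quad\Longrightarrow\quad \cH_n\La(n)^\ast\cH_n^{-1}\in\cE(W).
\end{equation}

\subsection{Discrete orthogonal polynomials}\label{ssec:discrete}

Let $y_0,\dots,y_M$ be distinct real numbers with masses $w(j)>0$. Let $p_0,\dots,p_M$ be the monic orthogonal polynomials and $h_r$ their squared norms. The vectors $g_r(j)=w(j)p_r(y_j)/h_r$ do not change when $w$ is multiplied by a constant. They satisfy
\begin{equation}\label{eq:dual}
\sum_jg_r(j)p_s(y_j)=\de_{r,s},\qquad \sum_jg_r(j)\,y_j^{\,a}=\de_{r,a}\quad(0\leq a\leq r).
\end{equation}
In particular, $g_M(j)=\prod_{i\neq j}(y_j-y_i)^{-1}$ by Lagrange interpolation. For $S\subset\{0,\dots,M\}$ put $w(S)=\prod_{j\in S}w(j)\prod_{i,j\in S,\,i<j}(y_j-y_i)^2$. Heine's formulas, see \cite[\S2.1]{Isma}, state
\begin{equation}\label{eq:Heine}
h_0\cdots h_{r-1}=\sum_{|S|=r}w(S),\qquad h_0\cdots h_{r-1}\,p_r(y)=\sum_{|S|=r}w(S)\prod_{j\in S}(y-y_j).
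\end{equation}

\subsection{Hermite polynomials}

The Hermite polynomials are defined by $\sum_\nu H_\nu(x)t^\nu/\nu!=e^{2xt-t^2}$. Their squared norm for $e^{-x^2}$ is $\sqrt\pi\,2^\nu\nu!$.

\begin{lem}\label{lem:Weyl}
A linear map on $\C[x]$ is a differential operator if and only if it is a finite sum of maps $H_\nu\mapsto c(\nu)H_{\nu+d}$, where $d\in\mathbb Z$ and $c$ is a polynomial vanishing at the integers $0\leq\nu<-d$. A single such map with $c\neq0$ has order $2\deg c+d\geq|d|$.
\end{lem}

\begin{proof}
The operators $f\mapsto(2x-\frac d{dx})^a(\frac12\frac d{dx})^bf$ form a basis of the differential operators. They have order $a+b$ and send $H_\nu$ to $\nu\ff bH_{\nu+a-b}$.
\end{proof}

\section{Matrix valued polynomials from discrete orthogonal polynomials}\label{sec:general}

In this section we attach a matrix weight to $N$ scalar measures and $N$ nodes. We write down orthogonal matrix valued polynomials, and we determine when they have the correct degree.

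\subsection{The matrix valued weight}

Let $\mu_0,\dots,\mu_\ell$ be positive measures on $\R$ with infinite support and finite moments. For $m\geq j$ let $\pi_{m,j}$ be the monic orthogonal polynomial of degree $m-j$ for $\mu_j$, with squared norm $\kappa_{m,j}$. Put $\pi_{m,j}=0$ for $m<j$. Then
\[
x\pi_{m,j}=\pi_{m+1,j}+b_{m,j}\pi_{m,j}+c_{m,j}\pi_{m-1,j},\qquad j\in I_m,
\]
where $c_{m,j}>0$ for $j<m$ and we set $c_{j,j}=0$. Given distinct real numbers $y_0,\dots,y_\ell$, define
\begin{equation}\label{eq:generalweight}
\cL(x)_{s,j}=\frac{\pi_{s,j}(x)}{\prod_{0\leq i\leq s,\ i\neq j}(y_j-y_i)},\qquad
dW=\cL\,\diag(d\mu_0,\dots,d\mu_\ell)\,\cL^\ast.
\end{equation}
The matrix $\cL$ is lower triangular with non-zero constants on the diagonal, so $\cL^{-1}$ is polynomial.

Let $p_r^{(m)}$, $h_r^{(m)}$, $g_r^{(m)}$, $r\in I_m$, be as in Section \ref{ssec:discrete} for the masses $1/\kappa_{m,j}$ at the nodes $y_j$, $j\in I_m$. We extend $g_r^{(m)}$ by zero to a vector in $\C^N$, and we define matrix valued polynomials $R_n$ by
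\begin{equation}\label{eq:defR}
\bigl(R_n(x)\cL(x)\bigr)_{r,j}=g_r^{(n+r)}(j)\,\pi_{n+r,j}(x).
\end{equation}

\subsection{The orthogonal polynomials}

\begin{thm}\label{thm:general}
We have $\langle R_n,R_k\rangle=\de_{n,k}\diag\bigl(1/h_r^{(n+r)}\bigr)_{r=0}^\ell$. Moreover, $\deg R_n\leq n$ for all $n$ if and only if the following condition holds.
\begin{enumerate}
\item[(H)] For every $m$ there are polynomials $b_m$ and $c_m$, of degree at most $1$ and $2$ respectively, such that $b_{m,j}=b_m(y_j)$ and $c_{m,j}=c_m(y_j)$ for all $j\in I_m$.
\end{enumerate}
In that case the monic orthogonal polynomials for \eqref{eq:generalweight} are
\[
P_n=M_0M_1\cdots M_{n-1}R_n,\qquad M_n=I+\sum_{r\geq1}b_{n+r}'E_{r,r-1}+\frac12\sum_{r\geq2}c_{n+r}''E_{r,r-2}.
\]
In particular, $P_n=R_n$ if every $b_m$ is constant and every $c_m$ has degree at most $1$.
\end{thm}

Note that (H) is not affected by multiplying each $\mu_j$ by its own positive constant. This is why no conditions on the diagonal part of the weight are needed.

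\begin{proof}
For $u\in\C^N$ supported in $I_m$ put $F_m[u]=\sum_ju_j\pi_{m,j}e_j$. The space $\C^N[x]$ of row vector valued polynomials is the direct sum of the ranges of the injective maps $F_m$, and this sum is orthogonal for $\diag(d\mu_j)$. Row $r$ of $R_n\cL$ is $F_m[g_r^{(m)}]$ with $m=n+r$. The first statement now follows from $\sum_jg_r^{(m)}(j)g_s^{(m)}(j)\kappa_{m,j}=\de_{r,s}/h_r^{(m)}$.

Let $U_{m,r}$ be the space of vectors $u$ supported in $I_m$ such that $\sum_ju_jf(y_j)=0$ for all polynomials $f$ of degree less than $r$. For $r\leq0$ there is no condition. By \eqref{eq:dual}, the vectors $g_s^{(m)}$ with $s\in I_m$, $s\geq r$, form a basis of $U_{m,r}$. Hence the rows of $R_0\cL,\dots,R_n\cL$ form a basis of
\[
\cF_n=\bigoplus_{m\geq0}F_m[U_{m,m-n}],\qquad \dim\cF_n=N(n+1).
\]
The formula for $g_M$ in Section \ref{ssec:discrete} gives $R_0=I$, so $\cF_0$ is spanned by the rows of $\cL$. The scalar recurrences give
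\begin{equation}\label{eq:xF}
xF_m[u]=F_{m+1}[u]+F_m\bigl[(b_{m,j}u_j)_j\bigr]+F_{m-1}\bigl[(c_{m,j}u_j)_j\bigr],
\end{equation}
where the last vector is supported in $I_{m-1}$ because $c_{j,j}=0$.

Assume (H). If $u\in U_{m,r}$, the three vectors on the right of \eqref{eq:xF} lie in $U_{m+1,r}$, $U_{m,r-1}$ and $U_{m-1,r-2}$. Thus $x\cF_n\subset\cF_{n+1}$, and by induction $\cF_n$ contains $Q\cL$ for all $Q\in\C^N[x]$ of degree at most $n$. Comparing dimensions gives
\begin{equation}\label{eq:filtration}
\cF_n=\{Q\cL\mid Q\in\C^N[x],\ \deg Q\leq n\},
\end{equation}
so $\deg R_n\leq n$.

Conversely, if $\deg R_n\leq n$ for all $n$, then \eqref{eq:filtration} holds by dimensions, so $x\cF_n\subset\cF_{n+1}$. By \eqref{eq:xF} we get $\sum_ju_jb_{m,j}=0$ for $u\in U_{m,2}$ and $\sum_ju_jc_{m,j}=0$ for $u\in U_{m,3}$. Taking annihilators gives (H).

Finally, assume (H) and take $u=g_r^{(m)}$, $m=n+r$, in \eqref{eq:xF}. For $s\in I_k$, any $v\in U_{k,s}$ is congruent to $(\sum_jv_jy_j^s)\,g_s^{(k)}$ modulo $U_{k,s+1}$. Applying this to the three vectors, we find that modulo polynomials of degree at most $n$
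\[
x\,e_rR_n\equiv\bigl(e_r+b_m'e_{r-1}+\tfrac12c_m''e_{r-2}\bigr)R_{n+1},\qquad e_{-1}=e_{-2}=0.
\]
So the coefficient of $x^n$ in $R_n$ is $M_n$ times the coefficient of $x^{n+1}$ in $R_{n+1}$. Since $R_0=I$, the polynomial $M_0\cdots M_{n-1}R_n$ is monic.
\end{proof}

Under a non-degeneracy condition, the choice of $\cL$ in \eqref{eq:generalweight} is forced as well.

\begin{prop}\label{prop:converse}
Let $L_{s,j}=a_{s,j}\pi_{s,j}$, where $a$ is a constant invertible lower triangular matrix such that the first column of $a^{-1}$ has no zero entry. Suppose that the monic orthogonal polynomials for $L\diag(d\mu_j)L^\ast$ satisfy $(P_nL)_{r,j}\in\C\,\pi_{n+r,j}$ for all $n,r,j$. Then there are nodes satisfying {\rm(H)} for which $L$ equals $\cL$ up to constant diagonal factors on both sides.
\end{prop}

\begin{proof}
Let $a_s$ be the rows of $a$ and $f_s$ the columns of $a^{-1}$. Rescaling the columns of $L$ and the measures, we may assume that all entries of $f_0$ are $1$. Write $e_rP_nL=F_m[a_r^{(m)}]$, $m=n+r$, so that $a_r^{(r)}=a_r$. Let $V_{m,r}$ be the span of the $a_s^{(m)}$ with $s\in I_m$, $s\geq r$. Since $\deg(xP_n-P_{n+1})\leq n$, \eqref{eq:xF} gives
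\[
V_{m,r}\subset V_{m+1,r},\qquad b_{m,\cdot}V_{m,r}\subset V_{m,r},\qquad c_{m,\cdot}V_{m,r}\subset V_{m-1,r-1},
\]
with entrywise products. By the first inclusion, the $a_s$ with $s\in I_m$, $s\geq r$, form a basis of $V_{m,r}$. So $V_{m,r}$ consists of the vectors supported in $I_m$ that annihilate $f_0,\dots,f_{r-1}$. By the other two inclusions, on $I_m$ the function $b_{m,\cdot}$ is constant and $c_{m,\cdot}$ is a combination of $f_0$ and $f_1$.

Put $y_j=c_{\ell,j}$. The third inclusion for $m=\ell$ shows inductively that $(y_j^r)_j$ is in the span of $f_0,\dots,f_r$. As $y_\ell=0<y_0$, it follows that $f_1$, and hence each $c_{m,\cdot}$, is an affine function of $y$. Then $c_{m,m}=0<c_{m,j}$ for $j<m\leq\ell$ shows that the nodes are distinct. Thus (H) holds and $V_{m,r}=U_{m,r}$, so $a_s$ is a multiple of $g_s^{(s)}$.
\end{proof}

\subsection{Examples}

Condition (H) is empty for $m\leq1$. For $m\geq2$ it can be read off from the standard recurrences \cite{KoekLS}. In the table, $b_{m,j}$ and $c_{m,j}$ are given up to factors depending only on $m$.
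\[
\begin{array}{l|c|c|c}
\mu_j,\text{ up to any positive constant}&y_j&b_{m,j}&c_{m,j}\\ \hline
e^{-x^2}&j&0&m-j\\
(1-x^2)^{\nu+j-1/2},\ \nu>0&j(j+2\nu-1)&0&m(m+2\nu-1)-y_j\\
x^{\al+j}e^{-x}&j&2m-j+\al+1&m-j\\
\text{Poisson, }a^x/x!&j&m-j+a&m-j\\
(1-x)^{\al+j}(1+x)^{\be+j}&j&\al+\be+2j&(m-j)(m+j+\al+\be)
\end{array}
\]
For $y_j=j$ the denominator in \eqref{eq:generalweight} is $(-1)^{s-j}j!\,(s-j)!$. In the second row it is $(-1)^{s-j}(s-j)!\,(2\nu+2j)_{s-j}$ times a function of $j$. So, up to a constant congruence, the first four rows give the weights of \cite{IKR}, \cite{KoelRR}, \cite{KoelR} and \cite{EijsMR}, now with arbitrary positive constants in the diagonal part.

\section{Matrix valued Hermite type polynomials}\label{sec:Hermite}

In this section we work out the first row of the table. From now on $Z=\sum_{j=1}^\ell E_{j,j-1}$ and
\begin{equation}\label{eq:weight}
W(x)=e^{-x^2}L(x)\De L(x)^\ast,\qquad L(x)=\exp(2xZ-Z^2),\qquad \De=\diag(\de_0,\dots,\de_\ell),
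\end{equation}
with arbitrary $\de_j>0$. Thus $L_{s,j}=H_{s-j}/(s-j)!$ for $s\geq j$. The weight $W^{(\al,\nu)}$ of \cite{IKR} is $S^\al WS^\al$ with $S^\al=\diag(\al_1,\dots,\al_N)$ and $\de_j=\de^{(\nu)}_{j+1}/\al_{j+1}^2$, and its monic polynomials are $S^\al P_n(S^\al)^{-1}$.

\subsection{The matrix entries and the squared norms}

We set
\[
\rho_j=\frac{2^j}{j!\,\de_j},\qquad w_m(j)=\binom mj\rho_j,
\]
and from now on $p_r^{(m)}$, $h_r^{(m)}$, $g_r^{(m)}$ refer to the masses $w_m(j)$ at the points $j\in I_m$. For a subset $S=\{j_0<\dots<j_{r-1}\}$ of $\{0,\dots,\ell\}$ put
\[
\omega_S(m)=\prod_{a<b}(j_b-j_a)^2\prod_{a=0}^{r-1}\frac{\rho_{j_a}}{j_a!}\,(m-a)\ff{j_a-a},\qquad
\tau_r(m)=\sum_{|S|=r}\omega_S(m),\quad 0\leq r\leq N.
\]
Then $\tau_r$ is a polynomial of degree $r(N-r)$ with positive leading coefficient, and $\tau_0=1$. Since $m\ff j=m\ff a(m-a)\ff{j-a}$, Heine's formulas \eqref{eq:Heine} show that for $r\in I_m$ the numbers $\tau_r(m)$, $\tau_{r+1}(m)$ are positive and
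\begin{equation}\label{eq:ph}
p_r^{(m)}(y)=\frac1{\tau_r(m)}\sum_{|S|=r}\omega_S(m)\prod_{j\in S}(y-j),\qquad
h_r^{(m)}=m\ff r\,\frac{\tau_{r+1}(m)}{\tau_r(m)}.
\end{equation}

\begin{thm}\label{thm:Hermite}
For all $\de_0,\dots,\de_\ell>0$, and with $m=n+r$, the monic orthogonal polynomials for \eqref{eq:weight} and their squared norms are given by
\begin{align}
\bigl(P_n(x)\bigr)_{r,t}&=\frac{(-1)^r}{2^nh_r^{(m)}}\sum_{j=t}^{m\wedge\ell}\binom mj\frac{(-2)^j\,\mathrm i^{\,j-t}}{\de_j\,(j-t)!}\,p_r^{(m)}(j)\,H_{m-j}(x)H_{j-t}(\mathrm ix),\label{eq:entries}\\
(\cH_n)_{r,t}&=\de_{r,t}\,\sqrt\pi\,2^{r-n}\,n!\,\frac{\tau_r(n+r)}{\tau_{r+1}(n+r)}.\label{eq:norm}
\end{align}
\end{thm}

\begin{proof}
Take $y_j=j$ and $d\mu_j=4^{-j}(j!)^2\de_je^{-x^2}dx$ in Section \ref{sec:general}. Then
\[
\pi_{m,j}=2^{j-m}H_{m-j},\qquad \cL_{s,j}=\frac{(-2)^{j-s}}{j!}L_{s,j},\qquad \kappa_{m,j}=\frac{\sqrt\pi\,2^{-m}m!}{w_m(j)}.
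\]
The measure \eqref{eq:generalweight} is $T^{-1}WT^{-1}dx$ with $T=\diag((-2)^j)$. Since $b_{m,j}=0$ and $c_{m,j}=(m-j)/2$, Theorem \ref{thm:general} gives $P_n=TR_nT^{-1}$. It also shows that $\cH_n$ is diagonal with entries $4^r\sqrt\pi\,2^{-m}m!/h_r^{(m)}$, which is \eqref{eq:norm} by \eqref{eq:ph}.

Consider the basis $\phi_{m,j}=(-1)^jj!\,H_{m-j}\,e_jL^{-1}$, $m\geq0$, $j\in I_m$, of $\C^N[x]$. In this basis \eqref{eq:defR} and its inversion by \eqref{eq:dual} read
\begin{equation}\label{eq:Pphi}
e_rP_{m-r}=(-1)^r2^{r-m}\sum_{j\in I_m}g_r^{(m)}(j)\,\phi_{m,j},\qquad
\phi_{m,j}=\sum_{r\in I_m}(-1)^r2^{m-r}p_r^{(m)}(j)\,e_rP_{m-r}.
\end{equation}
The generating function gives $(L^{-1})_{j,t}=\mathrm i^{\,j-t}H_{j-t}(\mathrm ix)/(j-t)!$, as in \cite[Prop.~3.1]{IKR}, and \eqref{eq:entries} follows.
\end{proof}

\subsection{Recurrence, connection and Rodrigues formulas}

\begin{cor}\label{cor:formulas}
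Let $m=n+r$.
\begin{enumerate}
\item[(i)] The recurrence coefficients are $B_n=Z+\cH_nZ^\ast\cH_n^{-1}$ and $C_n=\cH_n\cH_{n-1}^{-1}$, with $\cH_n$ given by \eqref{eq:norm}.
\item[(ii)] If $\tilde P_n$ and $\tilde p_s^{(m)}$ belong to any other positive diagonal matrix $\tilde\De$, then
\[
e_rP_n=\sum_{s=r}^{m\wedge\ell}(-2)^{r-s}\Bigl(\sum_{j\in I_m}g_r^{(m)}(j)\,\tilde p_s^{(m)}(j)\Bigr)e_s\tilde P_{m-s}.
\]
\item[(iii)] If $p_r^{(m)}(y)=\sum_{s=0}^ra_sy\ff s$, then
\[
e_rP_n(x)=\frac{(-1)^n}{2^nh_r^{(m)}}\,\frac{d^n}{dx^n}\Bigl(\sum_{s=0}^r2^sa_s\,m\ff s\,\frac{d^{r-s}}{dx^{r-s}}\bigl(e^{-x^2}e_sL(x)^\ast\bigr)\Bigr)\,W(x)^{-1}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The relation for $B_n$ is from \cite{DeanER}. It follows by integrating $(P_nWP_n^\ast)'$ and using $W'=-2xW+2ZW+2WZ^\ast$. Part (ii) follows from \eqref{eq:Pphi}, since $\phi_{m,j}$ does not depend on $\De$. For (iii), use $H_\nu e^{-x^2}=(-1)^\nu(e^{-x^2})^{(\nu)}$ and $2^je_jL^\ast=(e_0L^\ast)^{(j)}$ in \eqref{eq:Pphi} to get
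\[
e_rP_nW=\frac{(-1)^n}{2^nh_r^{(m)}}\sum_{j=0}^m\binom mjp_r^{(m)}(j)\,(e^{-x^2})^{(m-j)}\,(e_0L^\ast)^{(j)}.
\]
Now apply $\binom mjj\ff s=m\ff s\binom{m-s}{j-s}$ and the Leibniz rule.
\end{proof}

\begin{rmk}
As in \cite[\S5]{IKR}, we have $e^{-xt}W(x)=e^{t^2/4}e^{-tZ}W(x+\frac t2)e^{-tZ^\ast}$. The recurrence coefficients of this weight are $B_n(t)=e^{-tZ}B_ne^{tZ}-\frac t2$ and $C_n(t)=e^{-tZ}C_ne^{tZ}$. By \cite[Prop.~2.2]{IKR} they solve the non-abelian Toda lattice $\dot B_n=C_n-C_{n+1}$, $\dot C_n=C_nB_{n-1}-B_nC_n$. Corollary \ref{cor:formulas}(i) makes this solution explicit for all values of the $N-1$ ratios $\de_{j+1}/\de_j$.
\end{rmk}

\section{The algebra of differential operators}\label{sec:algebra}

In this section we reduce the description of $\cD(W)$ to locating the poles of the discrete polynomials as functions of $m$.

\subsection{A criterion for the eigenvalues}

We view $p_r=p_r^{(m)}$ as the column vector of its values at $0,\dots,\ell$, and $g_r=g_r^{(m)}$ as a row vector. By \eqref{eq:ph} both are rational functions of $m$. They are regular at all integers $m\geq r$, where they take the values of Section \ref{sec:Hermite}, and $g_rp_s=\de_{r,s}$ identically. Let $\bj^b$ be the column vector $(j^b)_j$, let $v_a$ be the row vector $(w_{m-a}(j))_j$, which is polynomial in $m$, and put $\Pi_r=\sum_{s<r}p_sg_s$.

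\begin{lem}\label{lem:poles}
The functions $\hat p_r=\tau_rp_r$, $\hat g_r=\tau_{r+1}g_r$ and $\tau_r\Pi_r$ are polynomial in $m$. Moreover, $v_rp_r=(-1)^r\tau_{r+1}/\tau_r$ and $g_r\bj^r=1$.
\end{lem}

\begin{proof}
For $\hat p_r$ and $g_r\bj^r$ see \eqref{eq:ph} and \eqref{eq:dual}. We have $v_a(j)=w_m(j)(m-j)\ff a/m\ff a$. So $v_0,\dots,v_{r-1}$ and $g_0,\dots,g_{r-1}$ have the same span over $\C(m)$. Also $v_ap_b=0$ for $a<b$, and $v_ap_a=(-1)^ah_a^{(m)}/m\ff a=(-1)^a\tau_{a+1}/\tau_a$.

Let $Y_r$ have rows $v_0,\dots,v_{r-1}$ and let $V_r$ have columns $\bj^0,\dots,\bj^{r-1}$. Replacing each $\bj^b$ by $p_b$ shows that $\det(Y_rV_r)=\pm\tau_r$. Now $\Pi_r=V_r(Y_rV_r)^{-1}Y_r$, and $g_r$ is the last row of $(Y_{r+1}V_{r+1})^{-1}Y_{r+1}$ by \eqref{eq:dual}. Cramer's rule finishes the proof.
\end{proof}

For $\La=(\la_{r,s})\in\Mat_N(\C[n])$ and $|k|\leq\ell$ we define the rational matrix function
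\[
K_k(m)=\sum_r\la_{r,r+k}(m-r)\,p_r^{(m)}g_{r+k}^{(m+k)}.
\]
Terms with an index outside $\{0,\dots,\ell\}$ are zero by convention.

\begin{prop}\label{prop:criterion}
We have $\La\in\cE(W)$ if and only if every $K_k$ is a polynomial. In that case, for $\La\neq0$, the corresponding operator has order $2d(\La)$, where $d(\La)=\max_{r,s}(\deg\la_{r,s}+s-r)$. Moreover,
\begin{equation}\label{eq:orderbound}
2\deg(K_k)_{i,j}+k+i-j\leq2d(\La),\qquad\text{with strict inequality if }k\neq i-j.
\end{equation}
\end{prop}

In particular, $\cD(W)$ contains no operators of odd order.

\begin{proof}
Let $X$ be the linear map on $\C^N[x]$ defined row by row by $P_nX=\La(n)P_n$. For large $m$, \eqref{eq:Pphi} gives
\begin{equation}\label{eq:phiX}
\phi_{m,i}X=\sum_k(-1)^k\sum_{j\in I_{m+k}}K_k(m)_{i,j}\,\phi_{m+k,j}.
\end{equation}
Since $L$ and $L^{-1}$ are polynomial, $X$ is a differential operator if and only if $L^{-1}XL$ is. By \eqref{eq:phiX}, the $(i,j)$-entry of $L^{-1}XL$ is a sum over $k$ of non-zero constant multiples of the maps
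\begin{equation}\label{eq:pieces}
H_{m-i}\mapsto K_k(m)_{i,j}\,H_{m+k-j}.
\end{equation}
So the condition is necessary by Lemma \ref{lem:Weyl}.

Conversely, let all $K_k$ be polynomial. Then the identity
\begin{equation}\label{eq:gK}
g_r^{(m)}K_k(m)=\la_{r,r+k}(m-r)\,g_{r+k}^{(m+k)}
\end{equation}
can be evaluated at every integer $m\geq r$. The vectors $g_r^{(m)}$, $r\in I_m$, span the vectors supported in $I_m$. Hence $K_k(m)_{i,j}=0$ for $i\leq m<j-k$, and \eqref{eq:phiX} holds for all $m\geq i$. By Lemma \ref{lem:Weyl}, $X$ is a differential operator, and the left hand side of \eqref{eq:orderbound} is the order of \eqref{eq:pieces}.

As $m\to\infty$ we have $w_m(i)\asymp m^i$ and $h_r^{(m)}\asymp m^{\ell-r}$, and $p_r^{(m)}$ stays bounded by \eqref{eq:ph}. So the entries $O(m)_{i,r}=(w_m(i)/h_r^{(m)})^{1/2}p_r^{(m)}(i)$ tend to zero for $i+r<\ell$. The matrix $O(m)$ is orthogonal, which forces $|O(m)_{i,r}|\to\de_{i+r,\ell}$. Now
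\[
\Bigl(\frac{m^kw_m(i)}{w_{m+k}(j)}\Bigr)^{1/2}K_k(m)_{i,j}
=\sum_rO(m)_{i,r}\Bigl[\la_{r,r+k}(m-r)\Bigl(\frac{m^kh_r^{(m)}}{h_{r+k}^{(m+k)}}\Bigr)^{1/2}\Bigr]O(m+k)_{j,r+k}.
\]
The growth exponent of the left hand side is half the order of \eqref{eq:pieces}, and that of the square bracket is $\deg\la_{r,r+k}+k$. So the order is at most $2d(\La)$. Equality holds exactly when $(i,j)=(\ell-r,\ell-r-k)$ for an $r$ with $\deg\la_{r,r+k}+k=d(\La)$. This proves \eqref{eq:orderbound}. Each entry of $L^{-1}XL$ has at most one term of order $2d(\La)$, so these terms do not cancel.
\end{proof}

\subsection{The algebra and its center}

Let $\cE_0$ be the space of all $\La\in\Mat_N(\C[n])$ such that
\begin{equation}\label{eq:E0}
\begin{aligned}
\tau_r(n+r)\,\tau_{s+1}(n+s)\ &\text{ divides }\ \la_{r,s}(n),&&r\neq s,\\
\tau_r(n+r)\ &\text{ divides }\ \la_{r,r}(n)-\la_{r-1,r-1}(n+1),&&1\leq r\leq\ell.
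\end{aligned}
\end{equation}

\begin{thm}\label{thm:algebra}
For all $\De$ we have $\cE_0\subset\cE(W)$. Equality holds if and only if
\begin{enumerate}
\item[(C1)] $\tau_r$ and $\tau_{r+1}$ are coprime for every $r$, and
\item[(C2)] the polynomials $\tau_r(n+r)$, $0\leq r\leq N$, are pairwise coprime.
\end{enumerate}
These conditions hold for all $(\rho_0,\dots,\rho_\ell)$ outside a proper algebraic subset.
\end{thm}

The space $\cE_0$ contains $q\Mat_N(\C[n])$ for some non-zero scalar polynomial $q$. So for all parameters $\cE(W)$ has finite codimension in $\Mat_N(\C[n])$, and its center consists of its scalar elements. This gives the following.

\begin{cor}
Under {\rm(C1)} and {\rm(C2)}, the center of $\cD(W)$ is isomorphic to
\[
\Bigl\{\la\in\C[n]\ \Big|\ \prod_{r=1}^\ell\tau_r(n+r)\text{ divides }\la(n+1)-\la(n)\Bigr\},
\]
which has codimension $\sum_rr(N-r)=\binom{N+1}3$ in $\C[n]$.
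\end{cor}

For $N=2$ the conditions always hold, and the center is the ring of a singular cubic, in agreement with \cite{Tira}, \cite{Casp}. Commutative algebras defined by such a divisibility condition occur for Krall polynomials in Iliev \cite{Ilie}.

\begin{proof}[Proof of Theorem \ref{thm:algebra}]
Put $\eta_r(m)=\la_{r,r}(m-r)$. Summation by parts gives
\[
K_0=\eta_\ell I+\sum_{r=1}^\ell(\eta_{r-1}-\eta_r)\Pi_r.
\]
Hence $\cE_0\subset\cE(W)$ by Lemma \ref{lem:poles} and Proposition \ref{prop:criterion}.

Assume (C1) and (C2), and let $\La\in\cE(W)$. By \eqref{eq:adjoint} and \eqref{eq:norm},
\[
\la_{r,s}(n)\,\frac{\tau_s(n+s)\,\tau_{r+1}(n+r)}{\tau_r(n+r)\,\tau_{s+1}(n+s)}
\]
is a polynomial. For $r\neq s$ the fraction is in lowest terms, which gives the first line of \eqref{eq:E0}. Next let $\tau_r(m_0)=0$. By (C1) and Lemma \ref{lem:poles}, the matrices $\Pi_{r\pm1}$ are regular at $m_0$, and hence so is
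\[
(K_0-\eta_{r-1})(\Pi_{r+1}-\Pi_{r-1})=(\eta_r-\eta_{r-1})\,p_rg_r.
\]
Multiplying by $v_r$ on the left and by $\bj^r$ on the right shows that $(\eta_r-\eta_{r-1})\tau_{r+1}/\tau_r$ is regular at $m_0$. So $\tau_r$ divides $\eta_r-\eta_{r-1}$, and $\La\in\cE_0$.

Suppose that (C1) fails, say $\tau_r(m_0)=\tau_{r+1}(m_0)=0$. Then $\hat p_r\hat g_r=\tau_r(\tau_{r+1}\Pi_{r+1})-\tau_{r+1}(\tau_r\Pi_r)$ vanishes at $m_0$, so $\hat p_r$ or $\hat g_r$ does. Take any $s\neq r$. In the first case let $\La$ be $\tau_r(n+r)\tau_{s+1}(n+s)E_{r,s}/(n+r-m_0)$, and in the second case $\tau_s(n+s)\tau_{r+1}(n+r)E_{s,r}/(n+r-m_0)$. By Proposition \ref{prop:criterion}, $\La\in\cE(W)\setminus\cE_0$.

Suppose that (C1) holds and (C2) fails, say $\tau_r(m_0)=\tau_s(m_0+k)=0$ with $k=s-r\neq0$. At $m_0$ the vectors $p_{r-1}$ and $g_r$ are regular and non-zero, and
\[
p_{r-1}\hat g_{r-1}+\hat p_rg_r=\tau_r(\Pi_{r+1}-\Pi_{r-1})=0.
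\]
So at $m_0$ the vector $\hat p_r$ is a multiple of $p_{r-1}$, and $\hat g_{r-1}$ is a multiple of $g_r$. The same holds for $s$ at $m_0+k$. Hence some combination $c\,\hat p_{r-1}^{(m)}\hat g_{s-1}^{(m+k)}+c'\hat p_r^{(m)}\hat g_s^{(m+k)}$ with $(c,c')\neq(0,0)$ vanishes at $m_0$. Its quotient by $m-m_0$ is the function $K_k$ for the polynomial matrix $\La$ with
\[
\la_{r-1,s-1}(m-r+1)=c\,\frac{\tau_{r-1}(m)\tau_s(m+k)}{m-m_0},\qquad
\la_{r,s}(m-r)=c'\,\frac{\tau_r(m)\tau_{s+1}(m+k)}{m-m_0},
\]
and all other entries zero. Again $\La\in\cE(W)\setminus\cE_0$.

Conditions (C1) and (C2) say that a product of resultants, which is a polynomial in the $\rho_j$, does not vanish. So it remains to find one point where they hold. Choose an increasing, strictly convex sequence $\xi_0,\dots,\xi_\ell$ whose chord slopes $(\xi_b-\xi_a)/(b-a)$, $a<b$, are all distinct. Put $\rho_j=t^{-\xi_j}$ and let $t\to\infty$.

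Fix $r\geq1$ and $0\leq a\leq\ell-r$, and let $\sigma=(\xi_{a+r}-\xi_a)/r>0$. For $|S|=r$ we have, locally uniformly in $z$,
\[
t^{\sigma\binom r2}\omega_S(t^\sigma z)=t^{\sum_{j\in S}(\sigma j-\xi_j)}\Bigl(c_S\,z^{\sum_{j\in S}j-\binom r2}+o(1)\Bigr),\qquad c_S>0.
\]
The sequence $\sigma j-\xi_j$ is strictly concave and takes the same value at $a$ and $a+r$. So the exponent of $t$ is maximal exactly for $S=\{a,\dots,a+r-1\}$ and $S=\{a+1,\dots,a+r\}$. After division by a power of $t$, the polynomial $\tau_r(t^\sigma z)$ therefore tends to $z^{ar}(c+c'z^r)$ with $c,c'>0$. By Hurwitz's theorem, $\tau_r$ has $r$ zeros of modulus $\asymp t^\sigma$. The $N-r$ choices of $a$ account for all zeros of $\tau_r$. As the slopes are distinct, the distance between the zeros of $\tau_r$ and those of $\tau_s$ tends to infinity for $r\neq s$. Hence (C1) and (C2) hold for large $t$.
\end{proof}

\section{The Pearson equations}\label{sec:Pearson}

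In this section we locate the weights with a Pearson equation inside the family \eqref{eq:weight}, and we compute their algebras. Let $D\in\cD(W)$ be the second order operator with eigenvalue $n+J$, for which $K_0=mI$. Up to normalization it is the operator of \cite{DuraG} and \cite[Prop.~3.5]{IKR}. We put $\theta_j=\rho_{j+1}/\rho_j$ for $j<\ell$, and $\theta_\ell=0$.

\subsection{The classification}

\begin{thm}\label{thm:Pearson}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] There is a $\ga>-1$ such that $\theta_j=(\ell-j)/(j+1+\ga)$ for all $j$.
\item[(ii)] The derivatives $P_{n+1}'$, $n\geq0$, are orthogonal with respect to some matrix weight.
\item[(iii)] There are matrix polynomials $\Phi\neq0$ and $\Psi$, of degree at most $2$ and $1$ respectively, such that $W\Phi$ is Hermitian and $(W\Phi)'=W\Psi$.
\item[(iv)] $\cD(W)$ contains an operator of order at most two outside the span of $I$ and $D$.
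\end{enumerate}
\end{thm}

The new implication is (iv)$\Rightarrow$(i). The link between (ii) and (iii) is due to Cantero, Moral and Vel\'azquez \cite{CantMV}, and for $\ga>0$ it is shown in \cite{IKR} that (i) implies the other statements. We include short proofs of all steps.

\begin{rmk}\label{rmk:IKR}
Condition \cite[(3.9)]{IKR} is (i) with $\ga=c^{(\nu)}/d^{(\nu)}$. Condition \cite[(3.7)]{IKR} multiplies $\de_j$ by $d^{(\nu)}(j+1+\ga)$, and so it replaces $\ga$ by $\ga+1$. Hence all solutions of these conditions, including the three families in \cite{IKR}, lie on the curve (i) up to diagonal congruence. On this curve $w_m(j)=\rho_0(-m)_j(-\ell)_j/(j!\,(1+\ga)_j)$ is a Hahn weight. This is the case of Theorem \ref{thm:Hermite} covered by \cite[Thm.~3.13]{IKR}.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:Pearson}]
(i)$\Rightarrow$(ii). Let $\tilde W=e^{-x^2}L(J+1+\ga)\De L^\ast$, $\Phi=W^{-1}\tilde W$ and $\Psi=W^{-1}\tilde W'$. From $[J,Z]=Z$ we get
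\[
\Phi^\ast=L(J+1+\ga)L^{-1}=J+1+\ga-2xZ+2Z^2,\qquad \Psi^\ast=(2Z-2x)\Phi^\ast+LYL^{-1},
\]
where $Y=2(J+1+\ga)\De Z^\ast\De^{-1}=\sum_j(j+1)(\ell-j)E_{j,j+1}$. Since $[Z,Y]=2J-\ell$, we have $(LYL^{-1})''=-8Z$, and so $\Psi''=0$. For $k<n$, integration by parts now gives
\[
\int x^kP_{n+1}'\tilde W\,dx=-\int P_{n+1}W(x^k\Psi+kx^{k-1}\Phi)\,dx=0.
\]

(ii)$\Rightarrow$(iii). Let $\tilde W$ be a weight for the derivatives. Differentiating the recurrence gives $P_n=P_{n+1}'+(B_n-x)P_n'+C_nP_{n-1}'$, so $\int P_n\tilde W\,dx=0$ for $n\geq3$. Hence for $\Phi=\sum_{n\leq2}P_n^\ast\cH_n^{-1}\int P_n\tilde W\,dx$ the functions $W\Phi$ and $\tilde W$ have the same moments. As $e^{x^2}W\Phi$ is a polynomial, $W\Phi$ is Hermitian and non-zero. The polynomial $\Psi=W^{-1}(W\Phi)'$ satisfies $\int P_nW\Psi\,dx=-\int P_n'\tilde W\,dx=0$ for $n\geq2$, so $\deg\Psi\leq1$.

(iii)$\Rightarrow$(iv). The operator $Q\mapsto(Q'W\Phi)'W^{-1}=Q''\Phi^\ast+Q'\Psi^\ast$ is symmetric and does not raise degrees, so it lies in $\cD(W)$. It is non-zero and annihilates $P_0$, whereas no non-zero combination of $I$ and $D$ does.

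(iv)$\Rightarrow$(i). For $\ell=1$ statement (i) always holds, so let $\ell\geq2$. By Proposition \ref{prop:criterion} we may assume that the eigenvalue $\La$ is supported on one diagonal $s-r=k$, with $d(\La)\leq1$. By \eqref{eq:norm} we have $(\cH_n)_{s,s}/(\cH_n)_{r,r}\asymp n^{2(s-r)}$, so the adjoint \eqref{eq:adjoint} preserves $d(\La)$. Thus we may take $k\geq0$, and then $k\in\{0,1\}$. We let $K=K_k\neq0$ act on column vectors, viewed as functions on $\{0,\dots,\ell\}$.

Suppose $k=1$. By \eqref{eq:orderbound} and Lemma \ref{lem:Weyl}, the entries $K_{i,j}$ with $|i-j|\leq1$ are constant, $K_{i,i+2}$ is a constant multiple of $m-i$, and all other entries vanish. Since $Kp_s^{(m+1)}$ is a multiple of $p_{s-1}^{(m)}$, the matrix $K$ lowers degrees. From $K\bj^0=0$ we get $K_{i,i+2}=0$ and
\[
(Kf)(i)=\be_i\bigl(f(i+1)-f(i)\bigr)+\al_i\bigl(f(i)-f(i-1)\bigr),\qquad\al_0=\be_\ell=0.
\]
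As $K\bj^1$ is constant and $K\bj^2$ is affine, $\al_i+\be_i$ is constant and $\be_i-\al_i$ is affine. So $\al_i=i$ and $\be_i=\ell-i$ after scaling. By \eqref{eq:gK} with $r=0$, the expression
\[
(m+1)\frac{(v_0K)(j)}{w_{m+1}(j)}=\frac{j(\ell-j+1)}{\theta_{j-1}}+(2j-\ell)(m+1-j)-(m+1-j)(m-j)\theta_j
\]
is affine in $j$ for all large $m$; its first term is absent for $j=0$. The coefficients of $m^2$ and $m$ show that $\theta_j$ and $j\theta_j$ are both affine on $\{0,\dots,\ell\}$. Since $\ell\geq2$, $\theta_j$ is then constant, which contradicts $\theta_0>0=\theta_\ell$.

So $k=0$. Subtracting a combination of $I$ and $D$, we may assume that $\la_{0,0}=0$, so that $K\bj^0=0$. By \eqref{eq:orderbound} and Lemma \ref{lem:Weyl},
\begin{equation}\label{eq:Ktri}
(Kf)(i)=(m-i)\be_i\bigl(f(i+1)-f(i)\bigr)+\al_i\bigl(f(i-1)-f(i)\bigr)
\end{equation}
with constants $\al_i,\be_i$ and $\al_0=\be_\ell=0$. Since $K\bj^1$ is affine for all $m$, we get $\be_i=a(\ell-i)$ and $\al_i=i(ai+a')$ for some $a,a'\in\C$. By the definition of $K_0$, the matrix $\diag(w_m(i))K$ is symmetric, and this means
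\begin{equation}\label{eq:symm}
a(\ell-i)=\theta_i\bigl(a(i+1)+a'\bigr),\qquad0\leq i<\ell.
\end{equation}
If $a=0$, then $a'=0$ and $K=0$. So $a\neq0$, and (i) holds with $\ga=a'/a=\ell/\theta_0-1>-1$.
\end{proof}

\subsection{The algebra in the Pearson case}

\begin{thm}\label{thm:Hahnalgebra}
Assume condition {\rm(i)} of Theorem \ref{thm:Pearson}. Then
\[
\cE(W)=\C\bigl[n+J,\,(n+N+\ga)J\bigr]\oplus\bigoplus_{r\neq s}\C[n]\,q_{r,s}(n)\,E_{r,s},
\]
where $q_{r,s}(n)=\prod_{u=0}^{r-1}(n+N+\ga-u)\prod_{u=s+1}^{\ell}(n+N+\ga-u)$.
\end{thm}

In particular, the two commuting second order operators of \cite{IKR} generate all operators with diagonal eigenvalue.

\begin{proof}
Let $\cK$ be the matrix \eqref{eq:Ktri} with $\be_i=\ell-i$ and $\al_i=i(i+\ga)$. On the basis $f_t(i)=(\ell-i)\ff t$, $0\leq t\leq\ell$, a direct calculation gives
\begin{equation}\label{eq:bidiag}
\cK f_t=\epsilon_tf_t+t(N-t)(N+\ga-t)f_{t-1},\qquad\epsilon_t=-t(m+N+\ga-t).
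\end{equation}
So $\cK$ does not raise degrees, and it is symmetric for $w_m$ by \eqref{eq:symm}. Hence $\cK=\sum_r\epsilon_rp_rg_r$, and Proposition \ref{prop:criterion} gives $(n+N+\ga)J\in\cE(W)$.

For $1\leq t\leq\ell$ the coefficient of $f_{t-1}$ in \eqref{eq:bidiag} is a non-zero constant. So $f_\ell,\cK f_\ell,\dots,\cK^\ell f_\ell$ is a basis of $\C[m]^N$ over $\C[m]$, and every polynomial matrix commuting with $\cK$ lies in $\C[m,\cK]$. Every $K_0$ commutes with $\cK$, which determines the diagonal elements of $\cE(W)$.

By Proposition \ref{prop:criterion} it remains to consider $\La\in\cE(W)$ supported on a diagonal $s-r=k\neq0$. Its commutator with $(n+N+\ga)J$ is $-k(n+N+\ga)\La$. Hence $n\La$ and $J\La=(n+J)\La-n\La$ lie in $\cE(W)$. By iteration, so does each $\la_{r,s}E_{r,s}$ separately.

So we have to decide when $\la(n)\,p_r^{(n+r)}g_s^{(n+s)}$ is a polynomial. By \eqref{eq:bidiag}, up to non-zero constant factors,
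\[
\text{the $f_t$-coordinate of }p_r\text{ is }\prod_{u=t}^{r-1}(\epsilon_r-\epsilon_u)^{-1}\quad(t\leq r),\qquad
g_sf_t=\prod_{u=s+1}^t(\epsilon_s-\epsilon_u)^{-1}\quad(t\geq s),
\]
and for the other $t$ these quantities vanish. At $m=n+r$ we have $\epsilon_r-\epsilon_u=(u-r)(n+N+\ga-u)$, and similarly for $s$. Hence the condition is that $q_{r,s}$ divides $\la$.
\end{proof}

\end{document}
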